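# The support problem for divisors on semiabelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the set of primes at which a single rational point of a semiabelian variety meets a divisor determines, in general, the variety, the divisor and the point. The main input is the truncated Vojta inequality, recently proved in a preprint of OpenAI. We obtain the unicity theorem conjectured by Corvaja and Noguchi for sequences of comparable height, with supports in place of ideals. We also obtain a Nullstellensatz for linear recurrences, and we show that one large exponent suffices in the problem of Erdős and in its elliptic analogue.

## 1. Introduction

Write $\operatorname{Supp}(m)$ for the set of primes dividing $m$. Erdős asked whether integers $x,y>1$ must be equal if
$$\operatorname{Supp}(x^n-1)=\operatorname{Supp}(y^n-1)\qquad\text{for all }n\ge 1.$$
Corrales-Rodrigáñez and Schoof [C-RS] proved that they must, and also treated elliptic curves. Banaszak, Gajda and Krasoń [BGK] carried the method to a class of $l$-adic representations, and Larsen [La] settled the case of all abelian varieties.

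These proofs combine Kummer theory with the Chebotarev theorem. They use the hypothesis for infinitely many exponents, and they concern orders of points. They say nothing about the prime divisors of $2^n+3^n+7$, or about the primes at which a point of a Jacobian meets the theta divisor.

Let $G$ be a semiabelian variety over a number field $F$, embedded in a projective space, and let $D\subset G$ be closed. For $x\in G(F)\setminus D$, let $\operatorname{Supp}(x,D)$ be the finite set of primes modulo which $x$ lies on the closure of $D$.

We call $(G,D)$ *admissible* if $D$ is a geometrically irreducible divisor with trivial stabilizer. Examples are $(\mathbb G_m,\{1\})$, an elliptic curve with its origin, and a Jacobian with a theta divisor. Every geometrically irreducible divisor is pulled back from an admissible pair.

**Support Problem.** *Let $(G_1,D_1)$ and $(G_2,D_2)$ be admissible. What relation between $x$ and $y$ is forced by the single inclusion $\operatorname{Supp}(x,D_1)\subset\operatorname{Supp}(y,D_2)$?*

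The analogue for entire curves was solved by Yamanoi [Y] and by Corvaja and Noguchi [CN], under the assumption that the two counting functions are comparable. Corvaja and Noguchi proved an arithmetic counterpart for tori, assuming divisibility of ideals for infinitely many pairs $(nP_1,nP_2)$. They left the semiabelian case as a conjecture. With supports in place of ideals they needed every $n$ and obtained a weaker conclusion, even for tori.

### Main results

All our results depend on Vojta's truncated inequality, stated as Theorem 2.1. It was conjectured in [V2] and is Theorem A of the preprint [OAI]; see also [Kr, Appendix A]. We use it as a black box and have not checked its proof.

**Theorem A** [Th. 5.1]. *Let $(G_1,D_1)$ and $(G_2,D_2)$ be admissible pairs over $F$. Let $\Gamma_j\subset G_j(F)$ be finitely generated subgroups, $S$ a finite set of primes, and $C\geq 1$. There are proper closed subsets $Z_j\subset G_j$ containing $D_j$ such that the following holds for all $x\in\Gamma_1\setminus Z_1$ and $y\in\Gamma_2\setminus Z_2$.*

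1. *If $\operatorname{Supp}(x,D_1)\subset\operatorname{Supp}(y,D_2)\cup S$ and $h(y)\le Ch(x)$, then $y=\varphi(x)$, where $\varphi\colon G_1\to G_2$ is an isogeny followed by a translation and $\varphi(D_1)=D_2$.*
2. *If the two supports agree outside $S$, then the same holds with $\varphi$ an isomorphism of varieties, and no condition on heights is needed.*

*Only finitely many maps $\varphi$ are needed.*

Corollary 5.2 deduces the conjecture of Corvaja and Noguchi, for supports, whenever the heights of $nP_1$ and $nP_2$ are comparable.

The next result is a radical form of the Hadamard quotient theorem of van der Poorten [vdP] and of its refinement by Corvaja and Zannier [CZ]. Let $\mathcal R$ be the ring of linear recurrences $n\mapsto\sum P_j(n)\alpha_j^n$ with $P_j\in\overline{\mathbb Q}[t]$ and $\alpha_j\in\overline{\mathbb Q}^\times$.

**Theorem B** [Cor. 6.1]. *Let $u,w\in\mathcal R$. Then $u$ divides a power of $w$ in $\mathcal R$ if and only if there is a finite set $S$ with $\operatorname{Supp}(u(n))\subset\operatorname{Supp}(w(n))\cup S$ for all large $n$.*

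Our method allows the varieties and the excluded primes to vary. This gives uniform answers to the two original questions.

**Theorem C** [Cor. 6.2 and 6.5].

1. *There are only finitely many triples of integers $(x,y,n)$ with $1<x<y$, $n\ge4$ and $\operatorname{Supp}(x^n-1)=\operatorname{Supp}(y^n-1)$.*
2. *There is an $n_0$, depending only on $F$, with the following property. Let $P,Q$ be nontorsion $F$-points of elliptic curves $E,E'$ over $F$, and let $m,n\ge n_0$. Suppose that, among the primes of good reduction for both curves, $mP$ and $nQ$ reduce to zero at the same primes. Then some isomorphism $E\to E'$ over $F$ takes $mP$ to $nQ$.*

Part (1) is false for $n=2$. For $n=3$ we prove only that the solutions lie on finitely many curves. Theorem A does not contain Larsen's theorem, because the origin is not a divisor in dimension greater than one. Section 6 also treats families of simple abelian varieties and traces of Frobenius.

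The outline of our proof follows the analytic argument of [Y] and [CN]. The deduction of gcd bounds from Vojta's inequality is due to Silverman [Si1]. Such bounds were proved without it for tori and for abelian surfaces by Levin [Le1], [Le2]. Langevin [Ln] applied the abc conjecture to integers with equal supports. Our treatment of varying coefficients combines the moving targets of [RV] with the nonstandard language of [RR].

### Notation

- $F$ is a number field and $\mathfrak p$ is a finite prime of $F$, with residue field $\mathbb F_{\mathfrak p}$.
- $h$ is the absolute logarithmic height.
- $\operatorname{wt}T=[F:\mathbb Q]^{-1}\sum_{\mathfrak p\in T}\log N\mathfrak p$ for a finite set $T$ of primes.
- $\operatorname{Supp}(x,D)$ is defined as above on any quasi-projective variety.
- A *coset* is a subvariety which is geometrically a translate of a semiabelian subvariety.
- "snc" means simple normal crossings.

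## 2. Vojta's inequality with small coefficients

**Theorem 2.1** ([OAI, Theorem A], for rational points). *Let $X/F$ be a smooth projective variety, $\Delta$ an snc divisor, $A$ an ample divisor and $\varepsilon>0$. There are a proper closed subset $Z\supset\Delta$ and a constant $c$ such that*
$$h_{K_X+\Delta}(x)\le\operatorname{wt}\operatorname{Supp}(x,\Delta)+\varepsilon h_A(x)+c\qquad\text{for all }x\in X(F)\setminus Z.$$

Fix a nonprincipal ultrafilter on $\mathbb N$. Limits and the phrase "almost all $i$" refer to it. Let $F^*$ be the corresponding ultrapower of $F$. Fix also a *scale*, that is, positive reals $\lambda_i\to\infty$.

**Definition 2.2.** For $a=(a_i)\in F^*$ put $\mathbf h(a)=\lim h(a_i)/\lambda_i$, and let
$$k=\{a:\mathbf h(a)=0\},\qquad L=\{a:\mathbf h(a)<\infty\}.$$
For a sequence $T=(T_i)$ of finite sets of primes put $\operatorname{wt}T=\lim(\operatorname{wt}T_i)/\lambda_i$. We call $T$ *negligible* if $\operatorname{wt}T=0$. We write $T\preceq T'$ if $T\setminus T'$ is negligible, and $T\approx T'$ if also $T'\preceq T$.

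The elementary height inequalities show that $F\subset k\subset L$ are fields and that $k$ is algebraically closed in $L$. For $a\in k^\times$, the primes at which $a_i$ is not a unit form a negligible set.

Let $X\subset\mathbb P^N_k$ be projective, let $Z\subset X$ be closed, and let $x=(x_i)\in X(L)\setminus Z$. Choose equations for $Z$ and sequences representing their coefficients. The $i$-th term of $\operatorname{Supp}(x,Z)$ is defined to be the set of $\mathfrak p$ at which the $i$-th equations are integral and are satisfied by the reduction of $x_i$.

**Lemma 2.3.** *Up to $\approx$, the set $\operatorname{Supp}(x,Z)$ is independent of the choices. It is negligible for $Z=\emptyset$, and it is compatible with finite unions and intersections. For a morphism $\pi$ of projective $k$-varieties,*
$$\operatorname{Supp}(x,\pi^{-1}Z')\approx\operatorname{Supp}(\pi x,Z').$$

*Proof.* Each assertion comes from an equality of closed sets over $k$. Such an equality spreads out over a finitely generated ring $R\subset k$. The inclusion $R\subset F^*$ is represented by homomorphisms $R\to F$. These take $\mathfrak p$-integral values for all $\mathfrak p$ outside a negligible set, and the equality can be reduced modulo those primes. ∎

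**Definition 2.4.** Let $U/k$ be quasi-projective and let $x\in U(L)$. The *locus* of $x$ is the smallest closed $k$-subset containing it. The point $x$ is *generic* if its locus is $U$, and *small* if $x\in U(k)$. It is *almost integral* if $\operatorname{Supp}(x,X\setminus U)$ is negligible for a projective compactification $X$ of $U$.

The locus is geometrically irreducible, since $k$ is algebraically closed in $L$.

A morphism $U\to U'$ extends to suitable compactifications. The preimage of the boundary of $U'$ then lies in the boundary of $U$, with equality if the morphism is proper. Hence almost integrality does not depend on $X$, passes to images, and passes to lifts along proper morphisms.

For almost integral $x$ and closed $Z\subset U$ with $x\notin Z$, put $\operatorname{Supp}(x,Z)=\operatorname{Supp}(x,\overline Z)$. Lemma 2.3 remains valid in this setting. The point $x$ is almost integral on $U\setminus Z$ exactly when $\operatorname{Supp}(x,Z)$ is negligible.

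**Proposition 2.5.** *Let $X/k$ be smooth and projective, and let $x\in X(L)$ be generic. There is a homomorphism $\operatorname{Pic}X\to\mathbb R$, $D\mapsto\mathbf h_D$, such that:*

1. *$\mathbf h_D\ge\operatorname{wt}\operatorname{Supp}(x,D)$ if $D$ is effective;*
2. *$\mathbf h_A>0$ if $A$ is ample and $\dim X>0$;*
3. *$\mathbf h_{K_X+\Delta}\le\operatorname{wt}\operatorname{Supp}(x,\Delta)$ if $\Delta$ is snc.*

*Proof.* The variety $X$ and any finite collection of divisors, including $\Delta$, descend to a field $k_0\subset k$ that is finitely generated over $F$. Call the descended variety $X_0$. By resolution of singularities, $X_0$ is the generic fibre of a morphism $\mathcal X\to B$ of smooth projective $F$-varieties such that the closure $\overline\Delta$ is snc.

The point $x$ embeds $F(\mathcal X)$ in $L$. It is therefore represented by points $x_i\in\mathcal X(F)$ of height $O(\lambda_i)$, which avoid any given proper closed subset for almost all $i$. Their images in $B$ have height $o(\lambda_i)$.

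For a divisor $\mathcal D$ on $\mathcal X$ put $\mathbf h_{\mathcal D}=\lim h_{\mathcal D}(x_i)/\lambda_i$. If $\mathcal D$ is effective, the decomposition into local heights gives
$$\mathbf h_{\mathcal D}\ge\operatorname{wt}\operatorname{Supp}(x,\mathcal D)\ge0.$$
An effective divisor which does not dominate $B$ is bounded by the pullback of an effective divisor on $B$, so it has $\mathbf h=0$. Thus $\mathbf h$ factors through $\operatorname{Pic}X_0$. Any two models are dominated by a third, so $\mathbf h$ does not depend on the choices. By Lemma 2.3, applied to $X\to\mathcal X_k$, supports may be computed on $\mathcal X$. This proves (1).

If $A$ is very ample and $\mathbf h_A=0$, then the ratios of the coordinates of $x$ in the corresponding embedding lie in $k$. So $x\in X(k)$, and $X$ is a point. This proves (2).

For (3), apply Theorem 2.1 to $(\mathcal X,\overline\Delta)$ and $x_i$. Divide by $\lambda_i$, take the limit, and let $\varepsilon\to0$. ∎

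**Corollary 2.6.** *A smooth $k$-variety of log general type and positive dimension has no generic almost integral point.*

*Proof.* On an snc compactification $(X,\Delta)$, a multiple of $K_X+\Delta$ is the sum of an ample and an effective divisor. Hence $\mathbf h_{K_X+\Delta}>0$ for every generic point $x$. By Proposition 2.5(3), $\operatorname{Supp}(x,\Delta)$ is not negligible. ∎

## 3. Semiabelian varieties and admissible pairs

We use the following facts about a semiabelian variety $G$ in characteristic zero.

- **(G1)** If a closed geometrically irreducible subvariety of $G$ has finite stabilizer, then its resolutions are of log general type [Ab, Theorem 3].
- **(G2)** If a divisor $D\subset G$ has finite stabilizer, then $G\setminus D$ is of log general type [V3, Section 5].
- **(G3)** The Zariski closure of any subset of a finitely generated subgroup of $G$ is a finite union of cosets (Faltings and Vojta; see [V1]).

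Recall also that invariant forms on $G$ are logarithmic, and that semiabelian subvarieties are defined over the algebraic closure of any field of definition of $G$.

**Lemma 3.1.** *Let $(G_1,D_1)$ and $(G_2,D_2)$ be admissible. Let $W\subset G_1\times G_2$ be a coset whose projections $p_j\colon W\to G_j$ are surjective, and suppose that $p_1^{-1}D_1\subset p_2^{-1}D_2$. Then $W$ is the graph of a map $\varphi$ which is an isogeny followed by a translation, and $\varphi(D_1)=D_2$. If $p_1^{-1}D_1=p_2^{-1}D_2$, then $\varphi$ is an isomorphism.*

*Proof* (compare [CN, Section 3]). We may work over an algebraically closed field. Let $W$ be a coset of $H$, and let $N_j$ be the kernel of $H\to G_j$. Then $N_1\cap N_2=0$.

Every component $Z$ of $p_1^{-1}D_1$ has codimension one, so it is also a component of $p_2^{-1}D_2$. By flatness, $Z$ dominates both $D_1$ and $D_2$. For $a\in N_1$, the translate $Z+a$ is again such a component. Thus $p_2(a)$ stabilizes $D_2$, and $a=0$. Hence $p_1$ is an isomorphism.

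The identity component $N_2^0$ preserves $Z$, so $p_1(N_2^0)$ stabilizes $D_1$. Hence $N_2$ is finite, and we take $\varphi=p_2p_1^{-1}$. In the case of equality, $N_2=0$ by symmetry. ∎

We shall use three kinds of almost integral points.

**Example 3.2.** Let $G$ be defined over $F$ and let $\Gamma\subset G(F)$ be finitely generated. All points of $\Gamma$ are integral outside one finite set of primes. So every sequence in $\Gamma$ of height $O(\lambda_i)$ is almost integral.

**Example 3.3.** Let $a_i\in F^\times$ and $n_i\to\infty$, with $n_ih(a_i)=O(\lambda_i)$. Then $(a_i)\in k^\times$, so $(a_i^{n_i})$ is almost integral on $\mathbb G_m$.

**Example 3.4.** Let $\mathcal A\to B$ be a projective abelian scheme over an $F$-variety, and let $b_i\in B(F)$ have height $o(\lambda_i)$. The fibre over $b=(b_i)\in B(k)$ is an abelian variety over $k$, and all its $L$-points are almost integral. It is simple over $k$ if the $\mathcal A_{b_i}$ are simple over $F$, because an abelian subvariety would spread out and specialize.

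## 4. Key Propositions

In this section $G$ is a semiabelian variety over $k$, the point $x\in G(L)$ is almost integral, and $Y$ is its locus.

**Proposition 4.1.** *$Y$ is a coset of a semiabelian subvariety $H$ defined over $k$.*

*Proof.* Let $H$ be the identity component of the stabilizer of $Y$. Then $Y/H\subset G/H$ has finite stabilizer. The image of $x$ lifts to a generic almost integral point on a resolution of $Y/H$. By (G1) and Corollary 2.6, $Y/H$ is a point. ∎

**Proposition 4.2.** *Let $Z\subset Y$ be a proper closed subset. Then $\operatorname{Supp}(x,Z)$ is negligible if and only if $Z$ contains no divisor of $Y$.*

*Proof.* Suppose that $Z$ contains no divisor. Choose a projective birational morphism $Y'\to Y$, with $Y'$ smooth, such that the reduced preimage $Z'$ of $Z$ is a divisor or is empty. Let $(X,\Delta)$ be an snc compactification of $Y'$. The point $x$ lifts to a generic almost integral point of $Y'$.

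A nonzero invariant form of top degree on $Y$ pulls back to a nonzero section of $K_X+\Delta$. This section vanishes along $Z'$, since every component of $Z'$ is contracted in $Y$. Proposition 2.5 gives
$$\operatorname{wt}\operatorname{Supp}(x,Z)\le\mathbf h_{\overline{Z'}}\le\mathbf h_{K_X+\Delta}\le\operatorname{wt}\operatorname{Supp}(x,\Delta)=0 .$$

Now suppose that $Z$ contains a nonempty divisor $D$. Let $H'\subset H$ be the identity component of its stabilizer. Then $D/H'$ is a nonempty divisor of $Y/H'$ with finite stabilizer. By (G2), its complement is of log general type, and it has positive dimension. If $\operatorname{Supp}(x,D)$ were negligible, the image of $x$ would be generic and almost integral on this complement. That contradicts Corollary 2.6. ∎

**Corollary 4.3.** *Let $D$ be a divisor of $Y$ and let $E\subset Y$ be a proper closed subset. If $\operatorname{Supp}(x,D)\preceq\operatorname{Supp}(x,E)$, then $D\subset E$.*

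*Proof.* Let $D_0$ be a $k$-irreducible component of $D$. Then $\operatorname{Supp}(x,D_0)\preceq\operatorname{Supp}(x,D_0\cap E)$. By Proposition 4.2, the set $D_0\cap E$ contains a divisor, so it equals $D_0$. ∎

The locus over $k$ can be smaller than the locus over $F$. For example, on the product of a torus and an abelian variety, the toric coordinates of $nP$ are small at the scale $n^2$. The next proposition handles this.

**Proposition 4.4.** *Suppose that $G$ is defined over $F$, and that the smallest closed $F$-subset containing $x$ is a coset $W$. Let $D\subset W$ be an $F$-irreducible divisor which is not stable under $H$. Let $E\subset W$ be a proper closed $F$-subset. If $\operatorname{Supp}(x,D)\preceq\operatorname{Supp}(x,E)$, then $D\subset E$.*

*Proof.* The group $H$ is defined over both $k$ and $\overline F$. Since $k/F$ is regular, $H$ is defined over $F$.

Let $q\colon W\to W/H$ be the quotient map. The point $q(x)=q(Y)$ is $k$-rational and lies in no proper closed $F$-subset of $W/H$. So $Y$ is a base change of the generic fibre of $q$.

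A prime divisor which does not dominate $W/H$ is a component of the preimage of a proper closed set, and is therefore $H$-stable. Thus $D$ dominates $W/H$, and $D\cap Y$ is a nonempty divisor of $Y$. Corollary 4.3 gives $D\cap Y\subset E$. Hence $E$ contains the generic point of $D$. ∎

## 5. The support problem for semiabelian varieties

**Theorem 5.1.** *The assertions of Theorem A hold.*

*Proof.* (1) Let $\Sigma$ be the set of pairs in $(\Gamma_1\setminus D_1)\times(\Gamma_2\setminus D_2)$ which satisfy the hypothesis. By (G3), the irreducible components $W$ of its closure are cosets. They are defined over $F$, since $\Sigma\cap W$ is dense in $W$.

Let $Z_j$ be the union of $D_j$ and of those cosets $p_j(W)$ which differ from $G_j$. It remains to show that every $W$ with both projections surjective is the graph of a map $\varphi$ of the required kind.

There are only countably many closed $F$-subsets of $W$. So we can choose $z_i=(x_i,y_i)\in\Sigma\cap W$ such that each proper one contains $z_i$ for only finitely many $i$. By Northcott's theorem, $\lambda_i=h(x_i)\to\infty$. At this scale $z=(x,y)$ lies in $W(L)$, because $h(y_i)\le Ch(x_i)$. It is almost integral by Example 3.2.

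By Proposition 4.1, the locus of $z$ is a coset of a group $H$. Since $x$ is not small, $p_1(H)\ne0$.

Let $D$ be an $F$-irreducible component of $p_1^{-1}D_1$. It dominates $D_1$, which has trivial stabilizer, so $D$ is not $H$-stable. Moreover
$$\operatorname{Supp}(z,D)\preceq\operatorname{Supp}(x,D_1)\preceq\operatorname{Supp}(y,D_2)\approx\operatorname{Supp}(z,p_2^{-1}D_2).$$
By Proposition 4.4, $D\subset p_2^{-1}D_2$. Hence $p_1^{-1}D_1\subset p_2^{-1}D_2$, and Lemma 3.1 applies.

(2) Repeat the argument for the pairs whose supports agree outside $S$, enlarging $Z_1$ and $Z_2$ accordingly. Now take $\lambda_i=\max(h(x_i),h(y_i))$. At least one of $x,y$ is not small, and by symmetry we may assume it is $x$.

As above, $p_1^{-1}D_1\subset p_2^{-1}D_2$, and $y=\varphi(x)$ for a finite map $\varphi$. Since $k$ is algebraically closed in $L$, the point $y$ is not small either. Exchanging the factors gives the opposite inclusion, so $\varphi$ is an isomorphism. ∎

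**Corollary 5.2.** *Let $(G_j,D_j)$ be admissible, and let $P_j\in G_j(F)$ generate a Zariski dense subgroup. If $G_1$ is a torus, assume that $G_2$ is also a torus. Suppose that for some finite set $S$,*
$$\operatorname{Supp}(nP_1,D_1)\subset\operatorname{Supp}(nP_2,D_2)\cup S\qquad\text{for infinitely many }n\ge1 .$$
*Then there are an isogeny $\psi\colon G_1\to G_2$ and a torsion point $\tau$ such that $P_2-\psi(P_1)$ is torsion and $\psi(D_1)+\tau=D_2$. If the supports agree outside $S$ for infinitely many $n$, the assumption on tori is unnecessary and $\psi$ is an isomorphism.*

*Proof.* The height $h(nP_j)$ has order of magnitude $n$ if $G_j$ is a torus, and $n^2$ otherwise. So the height condition in Theorem A(1) holds for large $n$.

By (G3), only finitely many multiples of $P_j$ lie in $Z_j$. Hence $nP_2=\psi(nP_1)+\tau$ for one pair $(\psi,\tau)$ and two different values of $n$. It follows that $P_2-\psi(P_1)$ and $\tau$ are torsion. ∎

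We do not know whether the assumption on tori can be removed in the case of an inclusion. Its analytic counterpart cannot [CN, Section 3].

The following version allows the pairs to vary.

**Theorem 5.3.** *Let $(G_1,D_1)$ and $(G_2,D_2)$ be admissible pairs over $k$, where each $G_j$ is $\mathbb G_m$ or a $k$-simple abelian variety. Let $x_j\in G_j(L)\setminus D_j$ be almost integral and not both small. If $\operatorname{Supp}(x_1,D_1)\approx\operatorname{Supp}(x_2,D_2)$, then some isomorphism of $k$-varieties $G_1\to G_2$ takes $D_1$ to $D_2$ and $x_1$ to $x_2$.*

*Proof.* By Proposition 4.1, each $x_j$ is either small or generic. By Proposition 4.2, $\operatorname{Supp}(x_j,D_j)$ is negligible in the first case and not in the second. So both points are generic, and the locus of $(x_1,x_2)$ is a coset with surjective projections. On this coset $p_1^{-1}D_1=p_2^{-1}D_2$ by Corollary 4.3. Now apply Lemma 3.1. ∎

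## 6. Applications

### Linear recurrences

Let $u,w\in\mathcal R$, and let $F$ contain their roots and coefficients. By convention, every prime divides $0$.

**Corollary 6.1.**

1. *Suppose that $u,w\neq0$ and that their roots together generate a torsion-free group. Suppose that, for some finite $S$, the inclusion $\operatorname{Supp}(u(n))\subset\operatorname{Supp}(w(n))\cup S$ holds for infinitely many $n$. Then $u$ divides $Pw^m$ in $\mathcal R$ for some nonzero polynomial $P$ and some $m\ge1$.*
2. *For arbitrary $u,w$, such an inclusion holds for all large $n$ if and only if $u$ divides a power of $w$ in $\mathcal R$.*

*Proof.* (1) Let $\gamma=(\gamma_1,\dots,\gamma_r)$ be a basis of the group of roots. Write $u(n)=U(n,\gamma^n)$ and $w(n)=V(n,\gamma^n)$ with $U,V\in F[t,X_1^{\pm1},\dots,X_r^{\pm1}]$.

Let $n_i\to\infty$ run through the given exponents, and take $\lambda_i=n_i$. Then $t=(n_i)$ lies in $k$ and is transcendental over $F$. The point $x=(\gamma^{n_i})$ is almost integral on $\mathbb G_m^r$.

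For every nontrivial character $\chi$ we have $\mathbf h(\chi(x))=h(\chi(\gamma))>0$. So $x$ lies in no proper coset defined over $k$, and it is generic by Proposition 4.1.

By Corollary 4.3, $V$ vanishes on the zero set of $U$ in $\mathbb G_m^r$ over $k$. Thus $U$ divides some $V^m$ in $F(t)[X^{\pm1}]$. Clearing denominators gives $U\mid P(t)V^m$.

(2) Divisibility clearly implies the inclusion. For the converse we may treat each residue class modulo a fixed integer separately, since $\mathcal R$ is closed under interlacing. So we may assume that the group of roots is torsion-free. If $u=0$ then $w=0$, and the case $w=0$ is trivial.

Otherwise, enlarge $F$ so that the polynomial $P$ of (1) splits. Every irreducible factor of $U$ then divides $V$ or has the form $t-c$.

Let $t-c$ divide $U$, and fix $a\ge0$. Let $\mathfrak p$ be a prime of degree one over a large prime $p$. Choose a large $n$ with $n\equiv c\pmod{\mathfrak p}$ and $n\equiv a\pmod{p-1}$. Then $\mathfrak p\mid u(n)$, so
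$$V(c,\gamma^a)\equiv w(n)\equiv0\pmod{\mathfrak p}.$$
Varying $\mathfrak p$ gives $V(c,\gamma^a)=0$. As this holds for all $a$, we get $V(c,X)=0$. Thus every irreducible factor of $U$ divides $V$. ∎

### The problem of Erdős

**Corollary 6.2.** *Only finitely many triples $(x,y,n)$ with $1<x<y$ and $n\ge4$ satisfy $\operatorname{Supp}(x^n-1)=\operatorname{Supp}(y^n-1)$.*

The exceptional curves in Vojta's inequality are excluded by the following lemma.

**Lemma 6.3.** *Let $n\ge4$, let $f,g\in\mathbb C(t)$, and let $a,b\ge1$. Assume one of the following.*

1. *The functions $f,g$ are polynomials of degrees $a,b$, and the zero sets of $f^n-1$ and $g^n-1$ differ in at most one point.*
2. *The only poles of $f$ and $g$ are $0$ and $\infty$, both of order $a$ for $f$ and both of order $b$ for $g$, and the two zero sets coincide.*

*Then $f^n=g^n$.*

*Proof.* Let $e\in\{1,2\}$ be the number of poles, and assume $a\le b$. Put
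$$\eta=d\log\frac{1-f^{-n}}{1-g^{-n}} .$$
The quotient equals $1$ at $\infty$, so it suffices to show that $\eta=0$. Suppose not.

At each of the $e$ poles of $f$, the form $\eta$ vanishes to order at least $na-1$. The poles of $\eta$ are simple. They lie among the zeros of $fg$ and the points where $f^n-1$ and $g^n-1$ vanish to different orders. Let $M$ be the number of points of the latter kind. Since $\eta$ has degree $-2$,
$$e(na-1)+2\le e(a+b)+M .$$

Let $r_f$ be the sum of $\mu-1$ over the zeros of $f^n-1$, where $\mu$ is the multiplicity, and define $r_g$ likewise. Let $\delta\le2-e$ be the number of points lying in just one of the two zero sets. These sets have $ena-r_f$ and $enb-r_g$ elements, so
$$r_f\le r_g-en(b-a)+\delta.$$
Counting the zeros of $dg$ gives $r_g\le e(b+1)-2$. Therefore
$$M\le r_f+r_g+\delta\le2eb-en(b-a).$$
Combining the inequalities, we obtain
$$enb+2-e\le e(a+3b).$$

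This forces $e=2$, $n=4$, $a=b$, and equality throughout. In particular $r_f=r_g=2a$ and $M=4a$. So all zeros of $df$ and $dg$ lie in the common zero set $T$ of $f^n-1$ and $g^n-1$.

The forms $df/(f^n-1)$ and $dg/(g^n-1)$ then have the same divisor, so they are proportional. At a point of $T$ with multiplicities $\mu,\mu'$, their residues have absolute values $\mu/n$ and $\mu'/n$. Hence $\mu/\mu'$ is constant on $T$, and it equals $1$ because $a=b$. This gives $M=0$, a contradiction. ∎

*Proof of Corollary 6.2.* First we show that $n$ is bounded. Otherwise there are solutions with $n_i\to\infty$. Take $\lambda_i=n_i\log y_i$. By Example 3.3 and Theorem 5.3, applied to $(\mathbb G_m,\{1\})$, we get $y_i^{n_i}=x_i^{\pm n_i}$ for almost all $i$. This is absurd.

Now fix $n$ and suppose that there are infinitely many solutions. Then $y\to\infty$, and also $x\to\infty$, since the greatest prime factor of $y^n-1$ tends to infinity.

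Apply Theorem 2.1 on $\mathbb P^1\times\mathbb P^1$ to the sum of the two pullbacks of the divisor $\mu_n\cup\{\infty\}$. Outside a proper closed subset it gives
$$(n-1-\varepsilon)\log xy\le\operatorname{wt}\operatorname{Supp}(x^n-1)+O(1)\le\tfrac n2\log xy+O(1).$$
For $n\ge3$ and small $\varepsilon$, this fails when $xy$ is large. So the solutions lie on finitely many curves.

Take an irreducible curve over $\mathbb Q$ containing infinitely many solutions. Let $f,g$ be the coordinate functions on its smooth projective model. Both are nonconstant. Let $\Xi$ consist of the poles of $f$ and $g$ and of the points where exactly one of $f^n,g^n$ equals $1$.

Outside a fixed finite set of primes, no solution reduces to a point of $\Xi$. By Siegel's theorem, the curve has genus zero and $|\Xi|\le2$.

If there are two poles, they are conjugate over $\mathbb Q$. Indeed, two rational poles would give a coordinate $t$ with both $t$ and $1/t$ integral over $\mathbb Q[f,g]$, and such a $t$ takes only finitely many values at integer points. So one of the cases of Lemma 6.3 applies. Then $f^n=g^n$, which contradicts $1<x<y$. ∎

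**Remark.** For $n=2$ there are infinitely many solutions. The equation $y^2-1=6(x^2-1)$ has the solutions $y+x\sqrt6=(1+\sqrt6)(5+2\sqrt6)^m$, and $x\equiv1\pmod 6$ for infinitely many $m$. For these $m$ the two supports agree.

### Abelian varieties

Let $B$ be a quasi-projective $F$-variety and let $\mathcal A\subset\mathbb P^N\times B$ be an abelian scheme over $B$. Let $\mathcal D\subset\mathcal A$ be a closed subset such that every geometric fibre of $(\mathcal A,\mathcal D)$ is admissible.

**Corollary 6.4.** *There is a constant $C$ with the following property. Let $b,b'\in B(F)$ have $F$-simple fibres, and let $x\in\mathcal A_b(F)$ and $y\in\mathcal A_{b'}(F)$ lie outside $\mathcal D$. Suppose that $\operatorname{Supp}(x,\mathcal D)$ and $\operatorname{Supp}(y,\mathcal D)$ agree outside a finite set $S$, and that*
$$\max(h(x),h(y))\ge C\,\bigl(h(b)+h(b')+\operatorname{wt}S+1\bigr).$$
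*Then some isomorphism of $F$-varieties takes $(\mathcal A_b,\mathcal D_b,x)$ to $(\mathcal A_{b'},\mathcal D_{b'},y)$.*

*Proof.* Otherwise choose a counterexample for each $C=i$, and take $\lambda_i=\max(h(x_i),h(y_i))$. Then $(b_i)$ and $(b_i')$ are small, and $(S_i)$ is negligible. Example 3.4 and Theorem 5.3 give an isomorphism over $k$. It specializes to an isomorphism over $F$ for almost all $i$, a contradiction. ∎

**Corollary 6.5.** *The assertion of Theorem C(2) holds.*

*Proof.* Put $\eta(E)=\max(h(j_E),\log N\mathfrak D_E,1)$, where $\mathfrak D_E$ is the minimal discriminant. Theorem 2.1 contains the abc inequality over $F$. By Hindry and Silverman (see [Si2, Theorem VIII.9.10]), that inequality implies $\hat h(P)\ge c\,\eta(E)$ for all nontorsion $P\in E(F)$, with $c=c(F)>0$.

The curve $E$ has an equation $y^2=x^3+a_4x+a_6$ with $h(a_4)+h(a_6)=O(\eta(E))$. To find one, take an integral equation whose discriminant has norm $O(N\mathfrak D_E)$. Scale it by a unit so that the conjugates of the discriminant have comparable size. Then express $a_4^3$ and $a_6^2$ through the discriminant and $j_E$.

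The primes at which this equation is singular have weight $O(\eta(E))$. The standard comparison of naive and canonical heights gives $h(mP)\ge(c'm^2-O(1))\,\eta(E)$ with $c'=c'(F)>0$. The same holds for $E'$.

For large $n_0$ we can therefore apply Corollary 6.4 to the Weierstrass family and its zero section. ∎

### Traces of Frobenius

The last application concerns $l$-adic representations, and it needs no assumption on their images. For curves of genus one, its second assertion is due to Hall and Perucca [HP]. See [Hu] for related results on abelian varieties.

**Corollary 6.6.** *Let $X,X'$ be smooth projective varieties over $F$. Suppose that $\operatorname{Supp}(\#X(\mathbb F_{\mathfrak p}))\subset\operatorname{Supp}(\#X'(\mathbb F_{\mathfrak p}))$ for all $\mathfrak p$ in a set of density one. Then at each prime of good reduction for both, of norm $q$, the recurrence $\#X(\mathbb F_{q^n})$ divides a power of $\#X'(\mathbb F_{q^n})$ in $\mathcal R$.*

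*If $X,X'$ are geometrically connected curves and the supports are equal on a set of density one, then their Jacobians are isogenous over $F$.*

*Proof.* Fix a good prime $\mathfrak q$ of norm $q$, an integer $n\ge1$, and a prime $l\nmid q$. By the Chebotarev theorem, the given set contains a good prime $\mathfrak p\nmid l$ whose Frobenius is conjugate to $\mathrm{Fr}_{\mathfrak q}^n$ in the joint residual representation on the $l$-adic cohomology of $X$ and $X'$. The trace formula gives $\#X(\mathbb F_{\mathfrak p})\equiv\#X(\mathbb F_{q^n})\pmod l$, and likewise for $X'$. The first assertion now follows from Corollary 6.1(2).

For curves, restrict $n$ to a residue class modulo an integer chosen so that the group of roots becomes torsion-free. The two counts become Laurent polynomials $U,V$. By the proof of Corollary 6.1(1), they have the same irreducible factors.

Grade the Laurent ring by the Weil weights of the roots. Then $U=1+U_1+U_2$, where $U_j$ has weight $j$ and $U_2$ is a unit. The lowest and highest homogeneous parts of every factor of $U$ are therefore units. Normalize the irreducible factors to have lowest part $1$. Their top weights are then positive integers which, counted with multiplicity, add up to $2$.

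So $U$ is determined by its set of irreducible factors, and the same holds for $V$. Hence $U=V$ on every residue class. The two curves therefore have the same zeta function at every good prime, and Faltings' isogeny theorem [Fa] applies. ∎

## References

[Ab] D. Abramovich, *Subvarieties of semiabelian varieties*, Compositio Math. 90 (1994), 37–52.

[BGK] G. Banaszak, W. Gajda, P. Krasoń, *Support problem for the intermediate Jacobians of $l$-adic representations*, J. Number Theory 100 (2003), 133–168.

[C-RS] C. Corrales-Rodrigáñez, R. Schoof, *The support problem and its elliptic analogue*, J. Number Theory 64 (1997), 276–290.

[CN] P. Corvaja, J. Noguchi, *A new unicity theorem and Erdős' problem for polarized semi-abelian varieties*, Math. Ann. 353 (2012), 439–464; arXiv:0907.5066.

[CZ] P. Corvaja, U. Zannier, *Finiteness of integral values for the ratio of two linear recurrences*, Invent. Math. 149 (2002), 431–451.

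[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.

[HP] C. Hall, A. Perucca, *Radical characterizations of elliptic curves*, arXiv:1109.2440.

[Hu] T. Hui, *A radical characterization of abelian varieties*, arXiv:1708.07899.

[Kr] A. Kravatskiy, *Decidability of the Skolem problem from Vojta's conjecture*, arXiv:2612.25347.

[La] M. Larsen, *The support problem for abelian varieties*, J. Number Theory 101 (2003), 398–403.

[Le1] A. Levin, *Greatest common divisors and Vojta's conjecture for blowups of algebraic tori*, Invent. Math. 215 (2019), 493–533.

[Le2] A. Levin, *A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences*, arXiv:2612.27652.

[Ln] M. Langevin, *Cas d'égalité pour le théorème de Mason et applications de la conjecture (abc)*, C. R. Acad. Sci. Paris 317 (1993), 441–444.

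[OAI] OpenAI, *Vojta's conjecture and strong Bombieri–Lang*, preprint, 11 December 2026.

[RR] A. Robinson, P. Roquette, *On the finiteness theorem of Siegel and Mahler concerning Diophantine equations*, J. Number Theory 7 (1975), 121–176.

[RV] M. Ru, P. Vojta, *Schmidt's subspace theorem with moving targets*, Invent. Math. 127 (1997), 51–65.

[Si1] J. H. Silverman, *Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups*, Monatsh. Math. 145 (2005), 333–350.

[Si2] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[vdP] A. J. van der Poorten, *Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles*, C. R. Acad. Sci. Paris 306 (1988), 97–102.

[V1] P. Vojta, *Integral points on subvarieties of semiabelian varieties, I*, Invent. Math. 126 (1996), 133–181.

[V2] P. Vojta, *A more general abc conjecture*, Int. Math. Res. Not. 1998, no. 21, 1103–1116.

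[V3] P. Vojta, *Integral points on subvarieties of semiabelian varieties, II*, Amer. J. Math. 121 (1999), 283–313.

[Y] K. Yamanoi, *Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties*, Forum Math. 16 (2004), 749–788.
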